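\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\VLB}{V_{\mathrm{LB}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Exact Value of Privacy: Finite Populations, Approximate Privacy and Larger Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An untrusted data collector buys randomized reports from individuals who choose their own privacy levels. Wang, Ying and Zhang defined the value of $\eps$ units of privacy as the least expected payment, over nonnegative mechanisms, that makes an individual choose level $\eps$ in a Nash equilibrium. For symmetric binary signals they gave bounds that meet as the population grows, and they asked about $(\eps,\delta)$-differential privacy and larger alphabets.

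We determine the value exactly. For binary signals we give a closed formula that holds for every population size, every joint distribution, every report alphabet and every $\delta$. For symmetric $k$-ary signals with a uniform prior we give a closed formula, together with the necessary and sufficient condition on the privacy cost under which it holds. For arbitrary conditionally i.i.d.\ signals and at least three individuals, we express the value as the minimum of finitely many convex programs and prove that computing it is NP-hard. Finally, for twice differentiable costs, we reduce the gap in the payment--accuracy problem from one individual's payment to $o(1)$.
\end{abstract}

\section{Introduction}
Browsers, phones and survey platforms collect statistics from users who randomize their answers before sending them. The collector never holds the raw data, but it also cannot see how much noise a user has added. A user who values her privacy will send pure noise unless informative answers earn more. The collector must therefore pay, and it can judge an answer only by comparing it with the answers of others.

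Wang, Ying and Zhang \cite{WYZ} formulated this situation as a game. Each of $N$ individuals observes a bit that agrees with a hidden binary state with probability $\theta>1/2$. Reporting it with differential privacy level $\eps$ costs her $g(\eps)$. The value of privacy $V(\eps)$ is the least expected payment that induces level $\eps$ in equilibrium. Their main result is
\begin{equation}\label{eq:old}
\VLB(\eps)\le V(\eps)\le \VLB(\eps)+O(e^{-Nd}),
\end{equation}
where
\begin{equation}\label{eq:defs}
\VLB(\eps)=\alpha T,\quad
\alpha=\frac{\theta e^\eps+1-\theta}{e^\eps+1},\quad
T=\frac{g'(\eps)(e^\eps+1)^2}{(2\theta-1)e^\eps},\quad
d=\frac12\ln\frac1{4\alpha(1-\alpha)}.
\end{equation}
The lower bound is the payment of a genie-aided collector who knows the state. The upper bound replaces the genie by the majority of the other reports. The exponent $d$ has order $\eps^2$ for small $\eps$, so \eqref{eq:old} says little when privacy is strong and the population is moderate. We address the following questions: \emph{What is the value of privacy in a given finite population? What is it under approximate differential privacy, or when the private data is more than one bit?} The second question is posed in the conclusions of \cite{WYZ}.

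Our approach keeps track of all the posterior beliefs about an individual's signal that the other reports can produce. These beliefs generate a cone, and a payment rule acts on the individual as a list of vectors from that cone. For binary signals, the optimal list is determined by two incentive constraints. She must not gain by changing her level slightly, and she must not gain by sending a constant report. For larger alphabets she also chooses which sets of signal values to distinguish, and this choice makes the problem combinatorial.

\subsection*{Summary of Main Results}
\begin{enumerate}
\item For binary signals we compute the value of $(\eps,\delta)$-privacy for every $N\ge2$ and every joint distribution (Theorem~\ref{thm:binary}). In the model of \cite{WYZ} this replaces \eqref{eq:old} by an equality (Corollary~\ref{cor:basic}). With a uniform prior it reads
\[
V(\eps)=\VLB(\eps)+\frac{T\rho}{1-\rho},\qquad \rho=\Bigl(\frac{1-\theta}{\theta}\Bigr)^{N-1}.
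\]
Thus the true exponent does not depend on $\eps$. We also find the exact payments when everyone's level is prescribed, and the optimal exponent when all use level $\eps$ and payments are bounded (Theorem~\ref{thm:bounded}). All three exponents exceed $2d$.

\item For symmetric $k$-ary signals we prove a lower bound for all costs and characterize the costs for which randomized response attains it. The result is exact for every $N$ under a uniform prior, and it gives the limit and the order of convergence under any prior (Theorem~\ref{thm:sym}).

\item For arbitrary finite alphabets, conditionally i.i.d.\ signals and $N\ge3$, we characterize $V(\eps)$ for all costs (Theorem~\ref{thm:general}). Computing it is NP-hard already for $N=3$ (Theorem~\ref{thm:hard}). Hence no efficiently computable formula covers this generality unless $\mathrm P=\mathrm{NP}$.

\item For twice differentiable costs we determine, up to an additive $o(1)$, the least total payment that meets an accuracy target (Theorem~\ref{thm:accuracy}).
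\end{enumerate}

\section{Related Work}
Ghosh and Roth \cite{GR} initiated the study of buying differential privacy, with a trusted collector. Chen, Sheffet and Vadhan \cite{CSV} showed, in a binary game, that an agent who pays for her privacy level uses either randomized response or a constant report. The model studied here is due to \cite{WYZ}, as is the use of the first-order condition in the privacy level. Later papers change the model by allowing negative payments \cite{WYZneg} or social learning \cite{AWZ}. To our knowledge, \eqref{eq:old} has remained the best estimate of $V(\eps)$.

Scoring a report against other reports is the peer-prediction method of Miller, Resnick and Zeckhauser \cite{MRZ}. Jurca and Faltings \cite[Proposition~3.1]{JF} proved that the cheapest way to obtain truthful binary reports with a fixed margin is to reward unanimity. Our binary mechanism uses their idea. Their agents have no privacy cost, and so the constraints and the optimal rewards are different here. Minimum nonnegative payments have also been studied for costly information acquisition \cite{PW}.

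Kairouz, Oh and Viswanath \cite{KOV} showed that, at a fixed privacy level, staircase mechanisms maximize every sum of sublinear utilities. They also found the optimal $(\eps,\delta)$-private mechanism for binary data. Lemmas~\ref{lem:binaryU} and~\ref{lem:design} are the forms of their results that we need, and we include short proofs. See \cite{NPL} for recent work on the geometry of locally private channels. In our problem the individual chooses the level, and the collector optimizes over the utility that she faces.

\section{System Model}
\textbf{Individuals and Strategies.} There are $N\ge2$ individuals. Individual $i$ has a signal $S_i$ in an alphabet $\cS$ of size $k\ge2$, and each value has positive probability. She sends a report $X_i$ in a finite alphabet $\cX\supseteq\cS$, which may contain a symbol for nonparticipation. A strategy $Q$ consists of the vectors $Q_x\in\mathbb R^{\cS}$ given by $Q_x(s)=\Pr(X_i=x\mid S_i=s)$. Individuals randomize independently. We call the individuals other than $i$ her \emph{peers}.

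The \emph{basic model} is that of \cite{WYZ}. It has a state $W\in\{0,1\}$ with a positive prior $\pi$. Given $W$, the signals are independent bits, each equal to $W$ with probability $\theta\in(1/2,1)$. Whenever a model has a state, we write $r=\max_w\pi(w)/\min_w\pi(w)$.

\textbf{Mechanism.} The collector announces functions $R_i\colon\cX^N\to[0,\infty)$ and pays $R_i(\bm X)$ to individual $i$.

\textbf{Privacy Cost.} Fix $\delta\in[0,1)$. The \emph{level} of a strategy is the least $\xi\in[0,\infty]$ for which it is $(\xi,\delta)$-differentially private, that is,
\[
\Pr(X_i\in E\mid S_i=s)\le e^\xi\,\Pr(X_i\in E\mid S_i=s')+\delta\qquad\text{for all }E\subseteq\cX,\ s,s'\in\cS.
\]
The level is $\infty$ if no finite $\xi$ works. Level $\xi$ costs $g(\xi)$. As in \cite{WYZ}, the function $g$ is nonnegative, convex, continuously differentiable and zero exactly at $0$. It is therefore strictly increasing, with $g(\infty)=\infty$. The \emph{$\eps$-strategy} is the randomized response that sends each false value in $\cS$ with probability $(1-\delta)/(e^\eps+k-1)$, and the true value otherwise. Its level is $\eps$.

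\textbf{Game Formulation and Nash Equilibrium.} Each individual maximizes her expected payment minus her privacy cost. The distribution of the signals, the mechanism and $g$ are common knowledge.

\begin{definition}
For $\eps>0$, the value $V_\delta(\eps)$ is the infimum of $\E[R_i(\bm X)]$ over all mechanisms and all Nash equilibria in which the strategy of individual $i$ has level $\eps$. It is $\infty$ if there are none. We write $V=V_0$.
\end{definition}

Reports that are not used in equilibrium can be paid nothing, since this only makes deviations less attractive. Our constructions use only reports in $\cS$, so it does not matter whether nonparticipation may be paid.

\textbf{Menus.} Fix the peers' strategies. The \emph{menu} of individual $i$ is the list of nonnegative vectors
\[
c_x(s)=\E\bigl[R_i(x,\bm X_{-i})\,1\{S_i=s\}\bigr],\qquad x\in\cX.
\]
A strategy $Q$ earns $\sum_x\ip{c_x}{Q_x}$. Write $|c_x|=\sum_sc_x(s)$ and $\varphi(q)=\max_x\ip{c_x}{q}$. Let $U(\xi)=U_c(\xi)$ be the most that a strategy of level at most $\xi$ can earn. A strategy of level $\eps$ is a best response if and only if it earns $U(\eps)$ and
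\begin{equation}\label{eq:IC}
U(\eps)-g(\eps)\ge U(\xi)-g(\xi)\qquad\text{for all }\xi\ge0.
\end{equation}
When \eqref{eq:IC} holds, we say that the menu \emph{implements} $\eps$. In that case every strategy of level at most $\eps$ that earns $U(\eps)$ has level exactly $\eps$, because $g$ is strictly increasing.

For a random variable $Y$, let $K(Y)$ be the convex cone generated by the posteriors $\Pr(S_i=\cdot\mid Y=y)$. Put $K=K(\bm S_{-i})$.

\begin{lemma}\label{lem:menu}
\textup{(a)} Every menu vector of individual $i$ lies in $K(\bm X_{-i})$, and $K(\bm X_{-i})\subseteq K$.

\textup{(b)} Suppose that the individuals in a set $J$ use the $\eps'$-strategy, where $\eps'>0$. For every $f\colon\cS^J\to\mathbb R$ there is $\tilde f\colon\cS^J\to\mathbb R$ with $\E[\tilde f(\bm X_J)\mid\bm S]=f(\bm S_J)$, and $\tilde f\to f$ as $\eps'\to\infty$.
\end{lemma}

Adding a constant to all of an individual's payments leaves her incentives unchanged. By (b), a payment rule that uses other individuals' signals can therefore be replaced by a nonnegative rule that uses their randomized responses. If the original rule is nonnegative, the added constant tends to $0$ as $\eps'\to\infty$. All lemmas are proved in the appendices.

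\section{The Value of Data Privacy}
In this section $\cS=\{0,1\}$, and the joint distribution of the signals is arbitrary. Define
\begin{equation}\label{eq:errors}
a_1=\min_{\bm s}\Pr(S_i=0\mid\bm S_{-i}=\bm s),\qquad a_0=\min_{\bm s}\Pr(S_i=1\mid\bm S_{-i}=\bm s),
\end{equation}
where $\bm s$ ranges over values of positive probability. Then $a_0+a_1\le1$, with equality exactly when $S_i$ is independent of $\bm S_{-i}$. For any $a_0,a_1\ge0$ with $a_0+a_1<1$, write $a=\min(a_0,a_1)$, $b=\max(a_0,a_1)$ and
\[
\Phi_\delta(a_0,a_1)=\frac1{1-\delta}\left[\frac{g'(\eps)(1+e^\eps)(1-b+be^{-\eps})+(b-a)g(\eps)}{1-a-b}+\delta g'(\eps)(1+e^{-\eps})\right].
\]

\begin{theorem}\label{thm:binary}
Let $N\ge2$, $\eps>0$ and $\delta\in[0,1)$. If $S_i$ is independent of $\bm S_{-i}$, then $V_\delta(\eps)=\infty$. Otherwise $V_\delta(\eps)=\Phi_\delta(a_0,a_1)$, with $a_0,a_1$ given by \eqref{eq:errors}.
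\end{theorem}

For the basic model, recall $\alpha$ and $T$ from \eqref{eq:defs} and define
\[
\Delta(\eps,\rho)=\frac{\rho}{1-\rho^2}\left[T\Bigl(\frac\alpha r+(1-\alpha)r+\rho\Bigr)+\Bigl(r-\frac1r\Bigr)g(\eps)\right].
\]

\begin{corollary}\label{cor:basic}
Consider the basic model with $\delta=0$ and $N\ge2$.

\textup{(a)} $V(\eps)=\VLB(\eps)+\Delta(\eps,\rho)$, where $\rho=((1-\theta)/\theta)^{N-1}$.

\textup{(b)} Suppose that each individual $\ell$ is required to use the $\eps_\ell$-strategy in equilibrium, where $\eps_\ell>0$. The least expected payment to individual $i$ is
\[
\VLB(\eps_i)+\Delta(\eps_i,\rho_i),\qquad \rho_i=\prod_{\ell\ne i}\frac{1-\alpha(\eps_\ell)}{\alpha(\eps_\ell)}.
\]
One mechanism attains these minima for all $i$ simultaneously.
\end{corollary}

The definition of $V$ counts only the payment to $i$, and the infimum in (a) is approached by making her peers almost truthful. Part (b) is the relevant statement when the total payment matters. For equal levels, the exponents in (a) and (b) satisfy
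\begin{equation}\label{eq:exponents}
\ln\frac\theta{1-\theta}>\ln\frac\alpha{1-\alpha}=2d+2\ln(2\alpha)>2d.
\end{equation}

In the proofs we use the notation $p(\xi)=e^\xi/(e^\xi+1)$, $p=p(\eps)$ and $C=g'(\eps)/p'(\eps)$. Then $pC=g'(\eps)(1+e^\eps)$ and $(1-p)C=g'(\eps)(1+e^{-\eps})$.

\subsection{Lower Bound}
\begin{proposition}\label{prop:lower}
Let $a_0,a_1\ge0$ and $a_0+a_1\le1$. Suppose that a menu implements $\eps$ and that $c_x(0)\ge a_1|c_x|$ and $c_x(1)\ge a_0|c_x|$ for all $x$. Then $a_0+a_1<1$ and $U(\eps)\ge\Phi_\delta(a_0,a_1)$.
\end{proposition}

We first describe $U$. List the coordinate $s=1$ first, and put
\[
q^1_\xi=(p(\xi),1-p(\xi)),\qquad q^0_\xi=(1-p(\xi),p(\xi)),\qquad G(\xi)=\varphi(q^1_\xi)+\varphi(q^0_\xi)
\]
for $\xi\in[0,\infty]$, where $p(\infty)=1$.

\begin{lemma}\label{lem:binaryU}
For every menu and every $\xi\ge0$, $U(\xi)=(1-\delta)G(\xi)+\delta G(\infty)$.
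\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By \eqref{eq:IC} and Lemma~\ref{lem:binaryU}, $\eps$ maximizes $(1-\delta)G-g$. Choose menu vectors $c^1,c^0$ that attain $\varphi(q^1_\eps),\varphi(q^0_\eps)$, and set
\[
m=c^1(0)+c^0(1),\qquad u=|c^1|-m,\qquad v=|c^0|-m.
\]
Then $G(\xi)\ge\ip{c^1}{q^1_\xi}+\ip{c^0}{q^0_\xi}=m+p(\xi)(u+v)$, with equality at $\xi=\eps$. Hence $\eps$ also maximizes $(1-\delta)(u+v)p(\xi)-g(\xi)$. Differentiating gives
\begin{equation}\label{eq:local}
(1-\delta)(u+v)=C.
\end{equation}
Next, $G(0)=\max_x|c_x|\ge m+\max(u,v)$. Comparing $\xi=\eps$ with $\xi=0$ gives
\begin{equation}\label{eq:global}
(1-\delta)\max(u,v)\le pC-g(\eps).
\end{equation}
By hypothesis, $m\ge a_1(m+u)+a_0(m+v)$. Together with \eqref{eq:local} and \eqref{eq:global}, this yields
\begin{align}
(1-a-b)m&\ge a_1u+a_0v\ge b(u+v)-(b-a)\max(u,v)\nonumber\\
&\ge\frac{a\,(pC-g(\eps))+b\,((1-p)C+g(\eps))}{1-\delta}.\label{eq:m}
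\end{align}
Both bracketed terms are positive, the first by \eqref{eq:local} and \eqref{eq:global}. So $a+b=1$ is impossible. Finally, Lemma~\ref{lem:binaryU} gives
\begin{equation}\label{eq:pay}
U(\eps)\ge m+\bigl(p+\delta(1-p)\bigr)(u+v).
\end{equation}
Substituting \eqref{eq:local} and \eqref{eq:m}, we obtain
\[
(1-\delta)U(\eps)\ge\frac{C\bigl((1-b)p+b(1-p)\bigr)+(b-a)g(\eps)}{1-a-b}+\delta(1-p)C=(1-\delta)\Phi_\delta(a_0,a_1).\qedhere
\]
\end{proof}

\subsection{Upper Bound}
\subsubsection{A Payment Mechanism}
Fix the peers' strategies and two events $E_1,E_0$ of positive probability that are determined by $\bm X_{-i}$. For this construction let
\[
a_1=\Pr(S_i=0\mid E_1),\qquad a_0=\Pr(S_i=1\mid E_0),
\]
and suppose that $a_0+a_1<1$. After exchanging the labels if necessary, $a_1\le a_0$. Set
\[
u=\frac{pC-g(\eps)}{1-\delta},\qquad v=\frac{(1-p)C+g(\eps)}{1-\delta},\qquad m=\frac{a_1u+a_0v}{1-a_0-a_1}.
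\]
By convexity,
\begin{equation}\label{eq:gC}
g(\eps)\le\eps g'(\eps)\le g'(\eps)\sinh\eps=(2p-1)C/2,
\end{equation}
so $u\ge v>0$. The collector pays individual $i$ as follows.
\begin{enumerate}
\item If $X_i=1$ and $E_1$ occurs, she receives $(m+u)/\Pr(E_1)$.
\item If $X_i=0$ and $E_0$ occurs, she receives $(m+v)/\Pr(E_0)$.
\item In every other case she receives nothing.
\end{enumerate}
The report that the peers confirm more reliably is favored as far as the constraint \eqref{eq:global} allows.

\begin{proposition}\label{prop:upper}
Under these payments the $\eps$-strategy is a best response, and it earns $\Phi_\delta(a_0,a_1)$.
\end{proposition}

\begin{proof}
The nonzero menu vectors are $c_1=(m+u)(1-a_1,a_1)$ and $c_0=(m+v)(a_0,1-a_0)$. The choice of $m$ gives $c_1(0)+c_0(1)=m$. Assigning $c_1$ or $c_0$ to each of $q^1_\xi,q^0_\xi$ yields the four values $m+u$, $m+v$, $m+p(\xi)(u+v)$ and $m+(1-p(\xi))(u+v)$. Hence $G(\xi)=m+\max\{u,p(\xi)(u+v)\}$, and
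\[
(1-\delta)G(\xi)-g(\xi)=(1-\delta)m+\max\bigl\{pC-g(\eps)-g(\xi),\ p(\xi)C-g(\xi)\bigr\}.
\]
The function $p(\xi)C-g(\xi)$ is concave on $[0,\infty)$ and stationary at $\eps$. Both terms in the maximum are therefore at most $pC-g(\eps)$, and this value is attained at $\xi=\eps$. Thus \eqref{eq:IC} holds. The $\eps$-strategy is truthful with probability $p+\delta(1-p)$, so it earns the right side of \eqref{eq:pay}. By Lemma~\ref{lem:binaryU} this is $U(\eps)$. Since \eqref{eq:local} holds and \eqref{eq:m} is an equality throughout, it equals $\Phi_\delta(a_0,a_1)$.
\end{proof}

\subsubsection{Proofs of Theorem~\ref{thm:binary} and Corollary~\ref{cor:basic}}
\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Lemma~\ref{lem:menu}(a) and Proposition~\ref{prop:lower} give the lower bound and settle the independent case.

Let $J$ be the set of $\ell$ for which $S_\ell$ is not independent of $\bm S_{-\ell}$, and suppose that $i\in J$. Removing the other signals one at a time shows that they are jointly independent of $\bm S_J$. Hence each $S_\ell$ with $\ell\in J$ depends on $\bm S_{J\setminus\ell}$, and only $\bm S_{J\setminus i}$ matters in \eqref{eq:errors}.

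Let the individuals outside $J$ be unpaid and send constant reports. Assign the $\eps$-strategy to $i$ and the $\eps'$-strategy to the rest of $J$. These strategies are invertible channels, so each $S_\ell$ with $\ell\in J$ depends on $\bm X_{J\setminus\ell}$. Two values of $\bm X_{J\setminus\ell}$ with different posteriors then supply the events that Proposition~\ref{prop:upper} needs for individual $\ell$. Payments to different individuals are chosen separately, so the profile can be made a Nash equilibrium.

For $i$ itself take $E_x=\{\bm X_{J\setminus i}=\bm s^x\}$, where $\bm s^x$ attains $a_x$ in \eqref{eq:errors}. As $\eps'\to\infty$, we have $\Pr(S_i\ne x\mid E_x)\to a_x$. Her payment therefore tends to $\Phi_\delta(a_0,a_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basic}]
The posterior of $S_i$ is monotone in the likelihood ratio for $W$. For $\bm S_{-i}$ this ratio has the extreme values $\rho$ and $1/\rho$, attained when the peers are unanimous. Therefore
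\[
a=1-\theta+(2\theta-1)\frac\rho{r+\rho},\qquad b=1-\theta+(2\theta-1)\frac{r\rho}{1+r\rho}.
\]
It follows that
\[
1-a-b=\frac{(2\theta-1)r(1-\rho^2)}{(r+\rho)(1+r\rho)},\qquad
\frac{b-a}{1-a-b}=\frac{\rho(r-1/r)}{1-\rho^2},\qquad
(1-b)p+b(1-p)=\frac{\alpha+(1-\alpha)r\rho}{1+r\rho}.
\]
Since $C=(2\theta-1)T$,
\[
\Phi_0(a_0,a_1)=\frac{T(\alpha+(1-\alpha)r\rho)(1+\rho/r)+\rho(r-1/r)g(\eps)}{1-\rho^2}=\alpha T+\Delta(\eps,\rho).
\]
This proves (a). In (b), the extreme likelihood ratios of $\bm X_{-i}$ are $\rho_i$ and $1/\rho_i$. Apply Proposition~\ref{prop:lower} to $K(\bm X_{-i})$, and apply Proposition~\ref{prop:upper} to each individual with $E_x=\{\text{all her peers report }x\}$. The same computation evaluates both bounds.
\end{proof}

\subsection{Extension to Bounded Payments}
Unanimity is rare in a large population, so the optimal rewards are large. The exponent in \eqref{eq:old} can be improved with bounded rewards as well. Let
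\[
d_{\mathrm{KL}}=(2\alpha-1)\ln\frac\alpha{1-\alpha}.
\]
With $y=2\alpha-1$ we have $d_{\mathrm{KL}}=\sum_{n\ge1}2y^{2n}/(2n-1)>\sum_{n\ge1}y^{2n}/n=2d$.

\begin{theorem}\label{thm:bounded}
In the basic model with $\delta=0$, require everyone to use the $\eps$-strategy. Require also that all payments be at most a sufficiently large constant $H$, independent of $N$. The least expected payment to an individual is then $\VLB(\eps)+e^{-Nd_{\mathrm{KL}}+o(N)}$.
\end{theorem}

\begin{proof}
We use Stein's lemma with its strong converse \cite{CK}. Fix $\gamma\in(0,1)$, and consider randomized tests on $\bm X_{-i}$ that accept with probability at least $\gamma$ given $W=w$. The lemma says that their least acceptance probability given $W=1-w$ is $e^{-Nd_{\mathrm{KL}}+o(N)}$.

Put $z_{xw}=\pi(w)\E[R_i(x,\bm X_{-i})\mid W=w]$. The $\xi$-strategy earns $\alpha(\xi)(z_{00}+z_{11})+(1-\alpha(\xi))(z_{01}+z_{10})$. The first-order condition at $\eps$ is $z_{00}+z_{11}-z_{01}-z_{10}=T$, so the payment is $\VLB(\eps)+z_{01}+z_{10}$. Some $w$ has $z_{ww}\ge T/2$. Stein's lemma for the test $R_i(w,\cdot)/H$ gives $z_{w,1-w}\ge e^{-Nd_{\mathrm{KL}}+o(N)}$.

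Conversely, let $E_w$ be the event that at least a fraction $\alpha-N^{-1/3}$ of the peers report $w$. By the usual binomial tail estimates, $\Pr(E_w\mid W=w)\to1$, and the ratio $\rho=\Pr(E_w\mid W\ne w)/\Pr(E_w\mid W=w)$ equals $e^{-Nd_{\mathrm{KL}}+o(N)}$. It is the same for both $w$. By Proposition~\ref{prop:upper} and the computation in Corollary~\ref{cor:basic}, the payment is $\VLB(\eps)+\Delta(\eps,\rho)$. The two rewards have finite limits as $N\to\infty$, and any larger $H$ suffices.
\end{proof}

\section{Larger Alphabets}
In this section $\delta=0$, and the signals are i.i.d.\ given a finite state $W$ with a positive prior. Write $t_\xi=e^\xi-1$ and $t=t_\eps$. Let $\lambda_g(\eps)$ be the least $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:star}
g(\xi)-g(\eps)\ge g'(\eps)(e^{\xi-\eps}-1)\frac{1+t\lambda}{1+t_\xi\lambda}\qquad\text{for all }\xi\ge0.
\end{equation}
The right side has $\lambda$-derivative $-g'(\eps)e^{-\eps}(t_\xi-t)^2/(1+t_\xi\lambda)^2$. Hence \eqref{eq:star} holds exactly for $\lambda\ge\lambda_g(\eps)$.

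The condition $\lambda_g(\eps)\le1/k$ will be important. It holds for every $\eps$ if $g$ is a convex function of $e^\xi$, since then \eqref{eq:star} holds at $\lambda=0$. It also holds for every $g$ if $e^\eps\ge(k-1)^2$. To see this, let $p_k(\xi)=e^\xi/(e^\xi+k-1)$. At $\lambda=1/k$ the right side of \eqref{eq:star} is $g'(\eps)(p_k(\xi)-p_k(\eps))/p_k'(\eps)$. The derivative $p_k'$ is symmetric and unimodal about $\ln(k-1)$. For $\eps\ge2\ln(k-1)$ it is therefore at least $p_k'(\eps)$ on $[0,\eps]$ and at most $p_k'(\eps)$ afterwards. So the right side is at most $g'(\eps)(\xi-\eps)\le g(\xi)-g(\eps)$. In particular, $\lambda_g(\eps)\le1/2$ always. On the other hand, the condition fails for linear $g$ and $\eps<\ln(k-1)$, where $p_k$ is strictly convex.

\subsection{Characterization of Equilibrium Payments}
Let $Q$ have level $\eps$, and consider only the reports that it uses. Write $Q_x=m_x(\one+tf_x)$ with $m_x=e^{-\eps}\max_sQ_x(s)$. Then $f_x\in[0,1]^\cS$ and $\max_sf_x(s)=1$. Put $\mu_x=m_x/\sum_{x'}m_{x'}$. Since $\sum_xQ_x=\one$, there is a number $\lambda$ with
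\begin{equation}\label{eq:rep}
\sum_x\mu_xf_x=\lambda\one,\qquad Q_x=\mu_x\frac{\one+tf_x}{1+t\lambda}.
\end{equation}
Summing over $s$ gives $\lambda\ge1/k$. Some $f_x(s)$ is zero because the level is exactly $\eps$, so $\lambda<1$. For $\beta>\lambda$ define
\[
\Psi(\beta,\lambda)=g'(\eps)\frac{(1+t\beta)(1+t\lambda)}{e^\eps(\beta-\lambda)}
=g'(\eps)\,te^{-\eps}\Bigl(\frac1{1+t\lambda}-\frac1{1+t\beta}\Bigr)^{-1}.
\]
This function is strictly decreasing in $\beta$ and strictly increasing in $\lambda$.

\begin{lemma}\label{lem:identity}
\textup{(a)} Let $Q$ be a best response of level $\eps$, written as in \eqref{eq:rep}. Then $A=\sum_x\mu_x|c_x|$ is positive. With $\beta=\sum_x\mu_x\ip{c_x}{f_x}/A$, we have $\lambda_g(\eps)\le\lambda<\beta\le1$ and
\[
U(\eps)=A\frac{1+t\beta}{1+t\lambda}=\Psi(\beta,\lambda).
\]
\textup{(b)} Suppose that a menu has $U(\xi)=(1+t_\xi\beta)/(1+t_\xi\lambda)$ for all $\xi$, where $\lambda_g(\eps)\le\lambda<\beta\le1$. Then a positive multiple of it implements $\eps$ with payment $\Psi(\beta,\lambda)$.
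\end{lemma}

\subsection{Symmetric Signals}
Let $W$ take values in $\cS$. Each signal equals $W$ with probability $\theta\in(1/k,1)$, and equals each other value with probability $\eta=(1-\theta)/(k-1)$. Define
\[
V_k(\eps;\theta)=g'(\eps)\frac{(e^\eps+k-1)(\theta e^\eps+1-\theta)}{(k\theta-1)e^\eps}=\Psi(\theta,1/k).
\]
For $k=2$ this is $\VLB(\eps)$. Put
\[
\rho=\Bigl(\frac\eta\theta\Bigr)^{N-1},\qquad \omega=\frac\rho{1+(k-1)\rho},\qquad
\theta^+=\theta-(k\theta-1)\frac\omega r,\qquad \theta^-=\theta-(k\theta-1)\omega r.
\]

\begin{theorem}\label{thm:sym}
For every $N\ge2$, $V(\eps)\ge V_k(\eps;\theta^+)$, with strict inequality if $\lambda_g(\eps)>1/k$. If $\lambda_g(\eps)\le1/k$ and $\theta^->1/k$, then $V(\eps)\le V_k(\eps;\theta^-)$. In particular, under a uniform prior,
\begin{equation}\label{eq:kary}
V(\eps)=V_k(\eps;\theta)+\frac{g'(\eps)(e^\eps+k-1)^2}{(k\theta-1)e^\eps}\cdot\frac\rho{1-\rho}
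\end{equation}
holds if and only if $\lambda_g(\eps)\le1/k$. Under this condition and any prior, $V(\eps)=V_k(\eps;\theta)+\Theta(\rho)$ as $N\to\infty$.
\end{theorem}

Let $\nu_w$ be the distribution of a signal given $W=w$. These vectors generate the cone
\[
K_\theta=\Bigl\{c\ge0\colon c(s)\ge\frac{1-\theta}{k-1}|c|\text{ for all }s\Bigr\}.
\]

\begin{lemma}\label{lem:sym}
A menu in $K_\theta$ that implements $\eps$ has
\[
U(\eps)\ge g'(\eps)\frac{(1+t\theta)(1+t\lambda^*)}{e^\eps(1-\lambda^*)(\theta-\eta)},\qquad\lambda^*=\max\{1/k,\lambda_g(\eps)\}.
\]
\end{lemma}

The bound is strictly increasing in $\lambda^*$ and equals $V_k(\eps;\theta)$ at $\lambda^*=1/k$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We first show that $K\subseteq K_{\theta^+}$, and that $K_{\theta^-}\subseteq K$ if $\theta^->1/k$. A posterior $q$ on $W$ gives $S_i$ the distribution $\eta\one+(\theta-\eta)q$. This lies in $K_{\theta-(k\theta-1)\omega'}$ exactly when all coordinates of $q$ are at least $\omega'$.

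Suppose that $n_w$ peers observe $w$. Under a uniform prior, $q(w)$ is proportional to $(\theta/\eta)^{n_w}$. By convexity, $\sum_w(\theta/\eta)^{n_w}\le1/\rho+k-1$, so $q(w)\ge\omega$. The $k$ unanimous observations give the vertices of the simplex $\{q\colon\min_wq(w)\ge\omega\}$. For another prior, we multiply each posterior by $\pi$ coordinatewise and normalize. This map preserves convex hulls, and both it and its inverse change each coordinate by a factor between $1/r$ and $r$. Thus all posteriors have coordinates at least $\omega/r$, and their convex hull contains every $q$ with coordinates at least $r\omega$. This proves the inclusions. Since $\omega<1/k$, we have $\theta^+>1/k$, and Lemma~\ref{lem:sym} gives the lower bound.

For the upper bound, consider the menu $c_x=\nu_x$ for $x\in\cS$. A strategy of level at most $\xi$ has $Q_x(x)\le p_k(\xi)|Q_x|$ and $\sum_x|Q_x|=k$. Hence it earns at most
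\[
k\eta+(\theta-\eta)kp_k(\xi)=\frac{1+t_\xi\theta}{1+t_\xi/k},
\]
with equality for the $\xi$-strategy. If $\lambda_g(\eps)\le1/k$, Lemma~\ref{lem:identity}(b) shows that a multiple of this menu makes the $\eps$-strategy a best response, with payment $V_k(\eps;\theta)$.

Give $i$ this menu with $\theta^-$ in place of $\theta$. It lies in $K$. Give each peer the corresponding menu for a level $\eps'>2\ln(k-1)$. The joint probability matrix of $(S_\ell,S_i)$ is invertible, so the menu of peer $\ell$ is produced by a real-valued rule that uses $S_i$. Lemma~\ref{lem:menu}(b) turns all these rules into a nonnegative mechanism with the desired equilibrium. The payment to $i$ tends to $V_k(\eps;\theta^-)$ as $\eps'\to\infty$.

For $r=1$ we have $\theta^+=\theta^-$. Then \eqref{eq:kary} follows from $k\theta^+-1=(k\theta-1)(1-k\omega)$ and $\omega/(1-k\omega)=\rho/(1-\rho)$. The last assertion holds because $V_k$ has a negative derivative in $\theta$.
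\end{proof}

\subsection{Arbitrary Signals}
A \emph{design} $\cB$ is a family $B_1,\dots,B_n$ of nonempty proper subsets of $\cS$ whose indicator vectors are linearly independent and satisfy $\sum_hy_h\one_{B_h}=\one$ for some positive weights $y_h$. These are the minimal balanced collections of cooperative game theory \cite{Sha}. The weights are unique, $n\le k$, and there are finitely many designs. Each design gives a strategy of level $\xi$,
\[
Q_h^{\cB,\xi}=\frac{y_h(\one+t_\xi\one_{B_h})}{t_\xi+\sum_{h'}y_{h'}},\qquad h=1,\dots,n.
\]

\begin{theorem}\label{thm:general}
Let $N\ge3$. Then $V(\eps)$ is the least value of $U_c(\eps)$ over the menus $c$ in $K$ that implement $\eps$. It is attained when it is finite, and it equals
\begin{equation}\label{eq:program}
\min_{\cB}\ \min_{c_1,\dots,c_n\in K}\Bigl\{\sum_h\ip{c_h}{Q_h^{\cB,\eps}}\colon\ \sum_h\ip{c_h}{Q_h^{\cB,\eps}}-g(\eps)\ge U_c(\xi)-g(\xi)\text{ for all }\xi\ge0\Bigr\}.
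\end{equation}
\end{theorem}

The next lemma makes $U_c$ explicit. It shows that each inner problem is a convex program in at most $k^2$ variables.

\begin{lemma}\label{lem:design}
For every menu and every $\xi\ge0$, $U(\xi)=\max_\cB\sum_h\varphi(Q_h^{\cB,\xi})$.
\end{lemma}

We also need the peers to reveal what they know. Call two signal values equivalent if they give the same posterior on $W$, and let $\bar S_\ell$ be the class of $S_\ell$. Equivalent values have proportional likelihoods, so $K(\bar{\bm S}_{-i})=K$.

\begin{lemma}\label{lem:peers}
Let $N\ge3$ and let $\eps'$ be large. There are nonnegative payments to the peers, not depending on $X_i$, under which applying the $\eps'$-strategy to $\bar S_\ell$ is a best response of each peer $\ell$ when the other peers do the same.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take a menu in $K$ that implements $\eps$. Choose a design that attains $U(\eps)$ in Lemma~\ref{lem:design}, and let $c_h$ be a menu vector that attains $\varphi(Q_h^{\cB,\eps})$. Discarding the other vectors can only lower $U$. We obtain a feasible point of \eqref{eq:program} with objective $U(\eps)$.

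Conversely, assign the vectors of a feasible point to $n\le k$ distinct reports. The constraint at $\xi=\eps$ shows that its objective is $U_c(\eps)$, and the other constraints are then \eqref{eq:IC}. So the two minimization problems have the same value. Each inner minimum is attained when the problem is feasible, because the feasible set is closed, its vectors are nonnegative, and all entries of $Q_h^{\cB,\eps}$ are positive.

By Lemma~\ref{lem:menu}(a), $V(\eps)$ is at least this value. An optimal menu is produced by a nonnegative rule that uses $\bar{\bm S}_{-i}$. Lemmas~\ref{lem:peers} and~\ref{lem:menu}(b) realize it in an equilibrium, with an extra constant payment that tends to $0$ as $\eps'\to\infty$.
\end{proof}

\subsection{Computational Hardness}
\begin{theorem}\label{thm:hard}
Fix $N=3$ and $g(\xi)=e^{\xi/2}-1$. Given an integer $q\ge2$ and a conditionally i.i.d.\ model with a uniform prior and rational probabilities, it is NP-hard to decide whether $V(2\ln q)\le q(q+1)/(q+2)$. This holds for any report alphabet $\cX\supseteq\cS$.
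\end{theorem}

\begin{proof}
It is NP-hard to decide whether a graph on $n$ vertices has an independent set of size $j$ \cite{Karp}. After adding isolated vertices, we may assume that $j=(q+1)^2$ with $q\ge2$. Let $W$ be a uniform vertex, and let $\cS$ consist of all vertices and edges. Given $W=v$, a signal equals each edge at $v$ with probability $1/(4n)$, and equals $v$ otherwise. Call this distribution $\nu_v$.

A vertex signal identifies the state, so $K$ is generated by the $\nu_v$. Every $c\in K$ therefore has at most a quarter of its mass on edges. Moreover, if $c(v)>0$, then $c$ is positive on all edges at $v$.

Let $\eps=2\ln q$ and $y=e^{\xi/2}\ge1$. At $\lambda=1/j$, the left side of \eqref{eq:star} minus the right side is
\[
y-q-\frac{(y^2-q^2)(q+1)}{y^2+q^2+2q}=\frac{(y-q)^2(y-1)}{y^2+q^2+2q}.
\]
This is nonnegative and vanishes at $\xi=0$, so $\lambda_g(\eps)=1/j$. Put $P=\Psi(1,1/j)=q(q+1)/(q+2)$. We show that $V(\eps)\le P$ exactly when an independent set of size $j$ exists.

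\emph{From an independent set to a menu.} If $v_1,\dots,v_j$ are independent, the vectors $c_x=\nu_{v_x}$ have disjoint supports. For any $Q$ of level at most $\xi$, the channel with inputs $x'\in\{1,\dots,j\}$ and entries $\ip{\nu_{v_{x'}}}{Q_x}$ also has level at most $\xi$. As in the proof of Theorem~\ref{thm:sym}, $Q$ therefore earns at most $jp_j(\xi)=(1+t_\xi)/(1+t_\xi/j)$. This is attained by extending the supports to a partition of $\cS$ and applying randomized response to the index of the part. Lemma~\ref{lem:identity}(b) and Theorem~\ref{thm:general} give $V(\eps)\le P$.

\emph{From a menu to an independent set.} Suppose that $V(\eps)\le P$. By Theorem~\ref{thm:general}, some menu in $K$ has a best response $Q$ of level $\eps$ that earns at most $P$. Write $Q$ as in \eqref{eq:rep}, and let $x$ range over its used reports. Lemma~\ref{lem:identity}(a) and the strict monotonicity of $\Psi$ force
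\[
\beta=1,\qquad\lambda=\frac1j,\qquad U(\eps)=P,\qquad A=\frac2{q+2}=P-g(\eps).
\]
Since $\beta=1$, we have $f_x=1$ on the support of $c_x$. The constant report $x$ earns $|c_x|$ at no cost, so $|c_x|\le P-g(\eps)=A$. As $A$ is the $\mu$-average of these numbers, all of them equal $A$.

The strategy $Q$ maximizes $\sum_x\ip{c_x}{Q'_x}$ subject to $\sum_xQ'_x=\one$, with each $Q'_x$ in the polyhedral cone generated by $\{\one+tf\colon f\in[0,1]^\cS\}$. By linear programming duality, there is $z\in\mathbb R^\cS$ with $\ip z\one=P$ and
\[
\ip{z-c_x}{\one+tf}\ge0\quad\text{for all }f\in[0,1]^\cS,\qquad\text{with equality at }f=f_x.
\]
In particular, $z(s)\le c_x(s)$ wherever $f_x(s)>0$. The equality reads $P+t\ip z{f_x}=(1+t)A$, which gives
\[
\ip z{f_x}=\frac{Aq}{2(q+1)}\ge\frac A3.
\]
The edges contribute at most $A/4$ to this inner product. Call a vertex $v$ \emph{active} if $z(v)>0$, and put $Y(s)=\{x\colon f_x(s)>0\}$. We have shown that the sets $Y(v)$ of the active vertices cover all used reports.

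Let $v$ be active and $x\in Y(v)$. Then $c_x(v)\ge z(v)>0$, so $f_x$ equals $1$ at $v$ and at every edge at $v$. By \eqref{eq:rep}, $\mu(Y(v))=1/j$. For an edge $s$ at $v$, the reports in $Y(v)$ already contribute all of $\sum_x\mu_xf_x(s)=1/j$. Hence $Y(s)=Y(v)$, and adjacent active vertices have the same set $Y(v)$.

A cover by sets of $\mu$-measure $1/j$ contains at least $j$ distinct sets. Choosing one active vertex for each of them gives an independent set of size at least $j$.
\end{proof}

\section{Payment vs.\ Accuracy}
\subsection{Payment--Accuracy Problem}
We return to the basic model with $\delta=0$. The Chernoff information of a report from the $\eps$-strategy is $D(\eps)=d$, as defined in \eqref{eq:defs}. Fix a target $\tau\in(0,1)$ and put $L=\ln(1/\tau)$. Following \cite[Section~5]{WYZ}, let $F(\tau)$ be the infimum of the total expected payment over all $N$, all mechanisms and all equilibria of $\eps_i$-strategies with $\eps_i>0$ and $\sum_iD(\eps_i)\ge L$. Define
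\[
c^*=\inf_{\eps>0}\frac{\VLB(\eps)}{D(\eps)},\qquad
\widehat F(\tau)=\inf\Bigl\{\sum_{i=1}^N\VLB(\eps_i)\colon N\ge1,\ \eps_i>0,\ \sum_{i=1}^ND(\eps_i)\ge L\Bigr\}.
\]
When $c^*$ is attained at $\tilde\eps$, Theorem~3 of \cite{WYZ} places $F(\tau)$ in an interval of length $\VLB(\tilde\eps)+O(\tau L)$.

\subsection{The Optimal Total Payment}
\begin{theorem}\label{thm:accuracy}
We have $c^*L\le\widehat F(\tau)\le F(\tau)$ for all $\tau$, and $F(\tau)\le(1+O(\tau^2))\widehat F(\tau)$ as $\tau\to0$. Moreover:

\textup{(a)} If $c^*$ is attained at a point where $g$ is twice differentiable, then $F(\tau)=c^*\ln(1/\tau)+o(1)$ as $\tau\to0$.

\textup{(b)} If $c^*$ is not attained, then $F(\tau)=c^*\ln(1/\tau)$ for every $\tau$.
\end{theorem}

Case (b) is not treated in \cite{WYZ}, where the infimum is taken to be attained, but it does occur. For $g(\xi)=\xi^4$ the ratio $\VLB(\eps)/D(\eps)$ has order $\eps$ near $0$, so $c^*=0$ and $F$ vanishes identically.

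\begin{proof}
The lower bounds follow from $\VLB\ge c^*D$ and \eqref{eq:old}. By \eqref{eq:gC} and $\alpha>1/2$, we have $g(\eps)\le T\le2\VLB(\eps)$. Thus
\begin{equation}\label{eq:Delta}
\Delta(\eps,\rho)\le\frac{6r\rho}{1-\rho^2}\,\VLB(\eps).
\end{equation}
Since $D$ is bounded by $D(\infty)=-\frac12\ln(4\theta(1-\theta))$, every feasible profile has $N\ge2$ when $\tau$ is small. By \eqref{eq:exponents} it also satisfies
\[
\rho_i\le\exp\Bigl(-2\sum_{\ell\ne i}D(\eps_\ell)\Bigr)\le\frac{\tau^2}{4\theta(1-\theta)}.
\]
Corollary~\ref{cor:basic}(b) and \eqref{eq:Delta} now give $F\le(1+O(\tau^2))\widehat F$.

(a) Let $\tilde\eps$ be the minimizer. Take $N=\lceil L/D(\tilde\eps)\rceil$, and choose a common level $\eps$ with $D(\eps)=L/N$. Since $D'(\tilde\eps)>0$, we have $\eps-\tilde\eps=O(1/L)$. The ratio $\VLB/D$ has derivative zero at $\tilde\eps$. Hence $\widehat F\le L\,\VLB(\eps)/D(\eps)=c^*L+o(1)$. The claim follows because $\tau^2L\to0$.

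(b) The ratio is continuous and tends to infinity as $\eps\to\infty$. So there are levels $\eps_n\to0$ along which it tends to $c^*$. Take $N_n=\lceil L/D(\eps_n)\rceil$ individuals at level $\eps_n$. Then $N_n\VLB(\eps_n)\to c^*L$. The number $N_n$ has order $\eps_n^{-2}$, while $\ln(\alpha/(1-\alpha))$ has order $\eps_n$. Therefore $\rho_i\to0$, and \eqref{eq:Delta} shows that the total payment tends to $c^*L$.
\end{proof}

\section{Conclusions}
For binary data, the value of privacy depends on the joint distribution only through the two most confident predictions of an individual's bit from the other bits. We gave it in closed form for every population size, under both pure and approximate differential privacy. For symmetric $k$-ary data, randomized response gives the optimal payment in the sense of Theorem~\ref{thm:sym} exactly when $\lambda_g(\eps)\le1/k$. For general conditionally i.i.d.\ data, the value is a minimum over balanced collections and is NP-hard to compute.

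We have not treated $\delta>0$ for nonbinary signals, and Theorem~\ref{thm:general} does not cover $N=2$. The definition of the value also asks only that the desired equilibrium exist. The additional payment needed to exclude uninformative equilibria remains to be studied.

\appendix
\section{Proof of Lemma~\ref{lem:menu}}
\begin{proof}
We have $c_x=\sum_{\bm y}R_i(x,\bm y)\Pr(\bm X_{-i}=\bm y)\Pr(S_i=\cdot\mid\bm X_{-i}=\bm y)$. Since $S_i$ and $\bm X_{-i}$ are independent given $\bm S_{-i}$, each posterior in this sum is an average of posteriors given $\bm S_{-i}$. This proves (a).

The transition matrix $M$ from $\bm S_J$ to $\bm X_J$ is a tensor power of an invertible matrix, and it tends to the identity as $\eps'\to\infty$. For (b), take $\tilde f=M^{-1}f$.
\end{proof}

\section{Proof of Lemma~\ref{lem:binaryU}}
\begin{proof}
Consider the channel with four outputs and vectors $\delta(1,0)$, $\delta(0,1)$, $(1-\delta)q^1_\xi$ and $(1-\delta)q^0_\xi$. It is $(\xi,\delta)$-differentially private. Replacing each output by its best report preserves this property and earns $(1-\delta)G(\xi)+\delta G(\infty)$.

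Conversely, let $\xi>0$ and let $Q$ have level at most $\xi$. Put $b_x(s)=\max\{0,Q_x(s)-e^\xi Q_x(1-s)\}$. The privacy constraint gives $\sum_xb_x(s)\le\delta$, and $Q_x-b_x$ is a nonnegative combination of $q^1_\xi$ and $q^0_\xi$.

Let $\psi$ be the linear function that agrees with $\varphi$ at $q^1_\xi$ and $q^0_\xi$. Then $\psi(\one)=G(\xi)$. The function $\chi=\varphi-\psi$ is sublinear and vanishes at these two distinct points of the segment from $(1,0)$ to $(0,1)$. By convexity it is nonnegative at both endpoints. Hence
\[
\sum_x\varphi(Q_x)=G(\xi)+\sum_x\chi(Q_x)\le G(\xi)+\delta\bigl(\chi(1,0)+\chi(0,1)\bigr)=(1-\delta)G(\xi)+\delta G(\infty).
\]
The bound at $\xi=0$ follows by letting $\xi\downarrow0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:identity}}
\begin{proof}
(a) If $A=0$, then $Q$ earns nothing and a constant report is better. So $A>0$, and $\beta\le1$ because $f_x\le\one$. By \eqref{eq:rep}, the vectors $\mu_x(\one+t_\xi f_x)/(1+t_\xi\lambda)$ form a strategy of level $\xi$. It earns $P(\xi)=A(1+t_\xi\beta)/(1+t_\xi\lambda)$. Since $\eps$ maximizes $P-g$,
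\[
g'(\eps)=P'(\eps)=\frac{Ae^\eps(\beta-\lambda)}{(1+t\lambda)^2}.
\]
This gives $\beta>\lambda$ and $P(\eps)=\Psi(\beta,\lambda)$. It also shows that
\[
P(\xi)-P(\eps)=\frac{A(\beta-\lambda)(t_\xi-t)}{(1+t_\xi\lambda)(1+t\lambda)}
\]
equals the right side of \eqref{eq:star}. Thus \eqref{eq:star} holds, and $\lambda\ge\lambda_g(\eps)$.

(b) Scale the menu so that $U'(\eps)=g'(\eps)$. By the same computation, $U(\eps)=\Psi(\beta,\lambda)$, and \eqref{eq:IC} is \eqref{eq:star}.
\end{proof}

\section{Proof of Lemma~\ref{lem:sym}}
\begin{proof}
Write a best response $Q$ of level $\eps$ as in \eqref{eq:rep}. By Lemma~\ref{lem:identity}(a), $\lambda\ge\lambda^*$. Let $n_x=\eta|\one-f_x|$. Since $f_x$ attains $1$, we have $n_x\le(k-1)\eta=1-\theta$. Define
\[
Z_x=\mu_x\frac{(1-n_x)\one-f_x}{(1-\lambda)(\theta-\eta)},\qquad \Lambda=\frac{1+t\lambda}{(1-\lambda)(\theta-\eta)}.
\]
The identities $\sum_x\mu_xn_x=k\eta(1-\lambda)$ and $1-k\eta=\theta-\eta$ give $\sum_xZ_x=\one$. For $c\in K_\theta$, the number $\ip c{Z_x}$ is a positive multiple of
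\[
\sum_s(1-f_x(s))\bigl(c(s)-\eta|c|\bigr)\ge0.
\]
The entries of $Z_x$ may be negative, but those of $Q_x$ are positive. So for small $h>0$, the vectors $(1-h)Q_x+hZ_x$ form a strategy, and it earns at least $(1-h)U(\eps)$.

The entries of its $x$th vector are proportional to $(1-h)(1+tf_x(s))+h\Lambda(1-n_x-f_x(s))$, which increases with $f_x(s)$ when $h$ is small. Its level is therefore at most
\begin{align*}
\max_x\ln\frac{(1-h)e^\eps-h\Lambda n_x}{1-h+h\Lambda(1-n_x)}
&=\eps-h\Lambda\min_x\bigl(1-n_x+n_xe^{-\eps}\bigr)+O(h^2)\\
&\le\eps-h\Lambda(1+t\theta)e^{-\eps}+O(h^2).
\end{align*}
Since $Q$ is a best response, the saving in privacy cost is at most $hU(\eps)$. Letting $h\to0$ gives $U(\eps)\ge g'(\eps)\Lambda(1+t\theta)e^{-\eps}$. The lemma follows because $\Lambda$ increases with $\lambda$.
\end{proof}

\section{Proof of Lemma~\ref{lem:design}}
\begin{proof}
For $\xi=0$ both sides equal $\varphi(\one)$, so let $\xi>0$. Running $Q^{\cB,\xi}$ and replacing each output by its best report shows that $U(\xi)$ is at least the stated maximum.

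Each vector of a strategy of level at most $\xi$ is a nonnegative combination of the vectors $\one+t_\xi\one_B$. Nonempty proper sets $B$ suffice, since the vectors for a set and its complement sum to a multiple of $\one$. By the sublinearity of $\varphi$,
\[
U(\xi)\le\max\Bigl\{\sum_Bm_B\,\varphi(\one+t_\xi\one_B)\colon m\ge0,\ \sum_Bm_B(\one+t_\xi\one_B)=\one\Bigr\}.
\]
Take a basic optimal solution. The constraint gives $\sum_Bm_B\one_B=\gamma\one$ for some $\gamma>0$. The vectors $\one+t_\xi\one_B$ with $m_B>0$ are linearly independent and lie in the span of the corresponding $\one_B$. These indicators are therefore linearly independent too. They form a design with weights $y_B=m_B/\gamma$, and the constraint gives $\gamma=1/(t_\xi+\sum_By_B)$. Thus the optimal value is $\sum_h\varphi(Q_h^{\cB,\xi})$.
\end{proof}

\section{Proof of Lemma~\ref{lem:peers}}
\begin{proof}
Given $\bar S_\ell$, the signal $S_\ell$ is independent of $W$. Averaging a strategy of peer $\ell$ over each class, with the conditional probabilities, therefore preserves her payment and does not raise her level. So we may treat the classes as the peers' signals. Let $k'$ be their number. If $k'=1$, unpaid constant reports suffice, so assume that $k'\ge2$.

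Let $P$ be the distribution of a class. Given that one peer has class $s$, let $q_s$ be the posterior of $W$, and let $\sigma_s$ be the distribution of another peer's class. For $s\ne s'$, Bayes' rule gives
\[
0<\sum_w\frac{(q_s(w)-q_{s'}(w))^2}{\pi(w)}=\frac{(\sigma_s-\sigma_{s'})(s)}{P(s)}-\frac{(\sigma_s-\sigma_{s'})(s')}{P(s')}.
\]
Hence the $\sigma_s$ are distinct. Score the report $x$ of peer $\ell$ against the class $z$ of another peer by the quadratic rule $1+2\sigma_x(z)-\|\sigma_x\|_2^2$, as in \cite{MRZ}. The resulting menu is nonnegative and satisfies
\[
c_s(s)-c_x(s)=P(s)\|\sigma_s-\sigma_x\|_2^2>0\qquad\text{for }x\ne s.
\]

As $\xi\to\infty$, the payment of a design in Lemma~\ref{lem:design} tends to $\sum_hy_h\varphi(\one_{B_h})$. This is at most $U_\infty=\sum_sc_s(s)$, with equality only for the design of singletons. There are finitely many designs. So there is $\xi_0\ge\ln k'$ such that, for all $\xi\ge\xi_0$, the $\xi$-strategy is optimal and
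\[
U(\xi)=U_\infty-\frac{\sum_{x,s}(c_s(s)-c_x(s))}{e^\xi+k'-1},
\]
where $x$ and $s$ range over the classes. This function is strictly increasing and concave on $[\xi_0,\infty)$. Also, $U(\eps')-\eps'U'(\eps')\to U_\infty>U(\xi_0)$ as $\eps'\to\infty$, and $U$ is nondecreasing. For large $\eps'$, the tangent at $\eps'$ therefore lies above $U$ on all of $[0,\infty)$.

Multiply the rule by $g'(\eps')/U'(\eps')$. Then
\[
U(\xi)-U(\eps')\le g'(\eps')(\xi-\eps')\le g(\xi)-g(\eps')\qquad\text{for all }\xi\ge0,
\]
so the $\eps'$-strategy is a best response. Finally, use Lemma~\ref{lem:menu}(b) to replace the other peer's class by her report, and add a constant to make the payments nonnegative.
\end{proof}

\end{document}
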